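\documentclass[envcountsect,envcountsame,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\poly}{\ell^{O(1)}}
\newcommand{\ipoly}{\ell^{-O(1)}}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{results}[theorem]{Results}
\newtheorem{digression}[theorem]{Digression}

\begin{document}
\title{Entropic Matroids over Alphabets of Prime Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Entropic matroids underlie the classification of ideal secret sharing
schemes by Brickell and Davenport. Over an alphabet of $2$, $3$, or $5$
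letters they are precisely the matroids representable over the field of
that size. Abbe and Spirkl left open whether they are linear for every
alphabet of prime size.

We show that this fails for all but finitely many primes. In fact a
single matroid of rank four, representable over no field, turns out to
be $q$-entropic for \emph{every} sufficiently large integer $q$. Hence
only finitely many alphabet sizes force representability, which answers
a question of Kalantari and Khazaei up to finitely many cases.

The matroid encodes a pattern of commuting and anticommuting matrices.
Its codes are assembled from linear pieces in many characteristics at
once, over an alphabet whose letters may each lack one of these
characteristics.
\end{abstract}

\noindent
The problem treated here is shared by matroid theory, information
theory, and cryptography, whereas its solution belongs to design theory.
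Readers from one area should not need the machinery of another, so the
tools for the construction are proved from scratch.

\section{Introduction}

Linear and stochastic independence obey similar laws. The dimension of a
span and the Shannon entropy of a tuple of random variables are both
monotone and submodular. When the latter happens to take integer values,
it thus resembles the rank function of a matrix.

\begin{definition}\label{d:entropic}
Let $M$ be a matroid on a finite set $E$ with rank function
$\operatorname{rk}$.
\begin{enumerate}
\item[a)] $M$ is \textsf{representable} over a field if there are
vectors $(v_a)_{a\in E}$ over that field such that $\{v_a:a\in F\}$
spans a space of dimension $\operatorname{rk}(F)$, for all $F\subseteq E$.
\item[b)] For an integer $q\geq2$, $M$ is \textsf{$q$-entropic} if there
are random variables $(X_a)_{a\in E}$ with values in an alphabet of $q$
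letters such that $(X_a)_{a\in F}$ has entropy
$\operatorname{rk}(F)\log q$, for all $F\subseteq E$.
\end{enumerate}
\end{definition}

\begin{remark}
a) A matroid representable over $\IF_q$ is $q$-entropic: apply a
uniformly random linear functional to the $v_a$.

b) One may also use subspaces in place of the $v_a$, with all dimensions
multiplied by some $t$. Such a \textsf{multilinear} representation over
$\IF_s$ makes $M$ $s^t$-entropic. In this way the non-Pappus matroid,
which is representable over no field, is $9$-entropic \cite{SA}.
An alphabet of prime size leaves no room for $t>1$.
\end{remark}

\subsection{Motivations from Cryptography, Coding, and Design Theory}

The $q$-entropic matroids are those of the ideal secret sharing schemes
with $q$ possible secrets \cite{BD}. They are also those of the almost
affine codes over $q$ letters \cite{SA} and of the partition
representations of degree $q$ \cite{Matus}; cmp.\ \cite{AS}. Asking
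whether they are representable amounts to asking whether nonlinear
schemes can realize dependencies that no matrix over a field can.

For a uniform matroid, Definition~\ref{d:entropic}b) asks for an
orthogonal array of index one. These exist for all large $q$, see
\cite{CES} for rank two and \cite{Keevash} in general. A non-spanning
circuit changes the nature of the problem. It confines all codewords to
a Latin hypercube, a set of density $1/q$. With many more such circuits
than elements, the hypercubes have to be correlated in order to share
enough codewords.

\subsection{Overview: Previous Work, Results, and Methods}

The $q$-entropic matroids are representable over $\IF_q$ for $q=2,3$ by
work of \textsc{Beimel} and \textsc{Chor} \cite{BC}. \textsc{Abbe} and
\textsc{Spirkl} \cite{AS} gave new proofs and left open whether
$p$-entropic matroids are linear for every prime $p$. Representability
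has recently been established for $q=4$ \cite{KK4,BBFM}, for $q=6$
\cite{BBFM}, and for $q=5$ \cite{KK5}. In the last of these papers,
\textsc{Kalantari} and \textsc{Khazaei} ask for which integers $q$ every
$q$-entropic matroid is representable over some field. The negative
instances we know of in the literature come from multilinear
representations, so none has $q$ prime or even squarefree.

\begin{results}
\begin{enumerate}
\item[a)] Some matroid of rank four is representable over no field, yet
$q$-entropic for every sufficiently large integer $q$
(Corollary~\ref{c:main}a).
\item[b)] So the question of Abbe and Spirkl has a negative answer for
all large primes, and the set of integers that Kalantari and Khazaei ask
for is finite.
\item[c)] For infinitely many $n$ there are $2^{\Omega(n^{6/5})}$ such
matroids on $n$ elements (Corollary~\ref{c:main}b). They all come from
one existence theorem (Theorem~\ref{t:main}).
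\item[d)] Some access structure has an ideal scheme over every large
domain, but no linear scheme in which the secret and the shares are
single field elements (Corollary~\ref{c:main}c).
\end{enumerate}
\end{results}
The threshold on $q$ is enormous, and we do not determine the least
prime with a negative answer.

Several classical techniques enter. Section~\ref{s:matroids} encodes
relations among matrices by gain graphs, in the tradition of
\textsc{Dowling} \cite{Dowling}; matrix gains appear in \cite{PvZ,BBPT}.
Non-representability follows by counting zero patterns as in
\cite{RBG,Nelson}. The labels of Section~\ref{s:alphabet} are a version
of the block spreading of \textsc{Wilson} and \textsc{Blanchard}
\cite{Wilson74,Blanchard}. Section~\ref{s:tools} corrects rounding errors
by signed designs, following \cite{GJ,Wilson73}.

Block spreading multiplies the size of the alphabet by a prime power and
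so cannot reach a prime. The new ingredient is to spread in many
characteristics simultaneously while letting each letter lack at most one
of them. The resulting classes of letters have sizes with greatest common
divisor $1$. Still, any single word retains almost all characteristics.

\section{Matroids from Commutation Relations}\label{s:matroids}

\subsection{Windows and Linear Models}

Let $|E|=n\geq6$, and let $\calH$ be a family of $m$ four-element subsets
of $E$, any two of which share at most one element. The four-element sets
\emph{not} in $\calH$ are the bases of a (sparse paving) matroid
$M(\calH)$. We write $F+b$ and $F-a$ for adding and removing an element.

\begin{definition}
A \textsf{plain window} is a four-element set meeting each $H\in\calH$ in
at most two elements. A \textsf{window} is a plain window or a set $H+b$
with $H\in\calH$ and $b\notin H$. A \textsf{Latin cube} on $H$ over an
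alphabet $\Omega$ is a subset of $\Omega^H$ that projects bijectively
onto $\Omega^{H-a}$ for each $a\in H$.
\end{definition}
Note that a window has at most two elements in any member of $\calH$
that it does not contain.

\begin{observation}\label{o:code}
Let $|\Omega|=q$ and let $\calL_H$, $H\in\calH$, be Latin cubes. Suppose
a multiset of words in $\Omega^E$ projects bijectively onto $\Omega^G$
for each plain window $G$, and onto $\calL_H\times\Omega$ for each window
$H+b$. Then $M(\calH)$ is $q$-entropic.
\end{observation}
Indeed, every basis is plain or of the form $H-a+b$. A uniformly random
one of the $q^4$ words is therefore uniform on each basis, and uniform on
$q^3$ values on each $H$. Sets of size at most three lie in a basis, and
sets of size at least five contain one.

\begin{definition}\label{d:loose}
Let $p$ be a prime and $A=\IF_p^d$. A subspace $V\leq A^E$ is a
\textsf{model of margin $h$} for $\calH$ if its restrictions satisfy
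\begin{enumerate}
\item[i)] $V|_G=A^G$ for each plain window $G$;
\item[ii)] $V|_{H-a}=A^{H-a}$, $\;\dim V|_H=3d+3$, and
$V|_{H+b}=V|_H\times A$ for $H\in\calH$, $a\in H$, $b\notin H$;
\item[iii)] $\dim V|_{G+c}\geq\dim V|_G+h$ for each window $G$ and
$c\notin G$.
\end{enumerate}
Call $\calH$ \textsf{loose} if for every $h$ there is a $d$ such that
models of margin $h$ exist for all large primes $p$.
\end{definition}
Let $U_F\leq V^*$ denote the space of functionals depending only on the
positions in $F$, so $\dim U_F=\dim V|_F$. We repeatedly use that, for
large $p$, a bounded number of proper subspaces cannot cover a vector
space over $\IF_p$.

\subsection{Squares in a Product of Graphs are Loose}

Let $B$ be a bipartite graph without $4$-cycles, with vertex set $P$ and
edge set $Q$, where $|Q|\geq2$. Let $E=(Q\times P)\cup(P\times Q)$ be the
edge set of the Cartesian product of $B$ with itself. This product is
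bipartite. Its $4$-cycles are precisely the \textsf{squares} $e\times f$
with $e,f\in Q$, and two squares share at most one edge.

\begin{proposition}\label{p:loose}
Every set $\calH$ of squares is loose.
\end{proposition}
\begin{proof}
Let $p$ be odd and let $W$ be the space of functions $\IF_2^Q\to\IF_p$,
of dimension $d_0=2^{|Q|}$. Consider any set $\calH'$ of squares. Let
$S_e$ act on $W$ by translation along the $e$-th unit vector. Let $T_f$
be multiplication by $z\mapsto\prod(-1)^{z_e}$, the product taken over
all $e$ with $e\times f\notin\calH'$. These maps are involutions.
Moreover $S_e$ and $T_f$ commute if $e\times f\in\calH'$ and anticommute
otherwise.

Give the edges in $\{e\}\times P$ the gain $g_a=S_e$ and those in
$P\times\{f\}$ the gain $g_a=T_f$. Orient the edges arbitrarily and put
\[ V(\calH')=\big\{(w_u-g_aw_v)_{a=uv\in E}\;:\;w\in W^{P\times P}\big\}. \]
Suppose $F\subseteq E$ contains no cycle, or just one which is a square.
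The gains around a square multiply to $1$ if it belongs to $\calH'$ and
to $-1$ otherwise. Solving $w_u=g_aw_v$ on each connected component of
$F$ hence shows
\begin{equation}\label{e:gain}
\dim V(\calH')|_F=\begin{cases}d_0(|F|-1)&\text{if $F$ contains a member of }\calH',\\
d_0|F|&\text{otherwise.}\end{cases}
\end{equation}
This applies to $F=G+c$, where $G$ is a window of $\calH$ and
$c\notin G$, because two squares need seven edges. Also, no member of
$\calH$ inside $G+c$ contains $c$. For $\calH'\subseteq\calH$ it follows
that $U_c\cap U_G=0$ in $V(\calH')^*$.

Now take $H\in\calH$ and $\calH'=\calH-H$, so that $\dim U_H=4d_0$. Each
$U_{H-a}$ has dimension $3d_0$. For a window $G\not\supseteq H$, the
space $U_G\cap U_H$ has dimension at most $3d_0$, since it meets $U_c$
trivially for $c\in H\setminus G$. For large $p$, some subspace of $U_H$
of dimension $d_0-3$ thus meets all of these trivially. Let
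$V^H\leq V(\calH-H)$ be its annihilator. Passing to $V^H$ lowers the
dimensions on $H$ and $H+b$ to $3d_0+3$ and $4d_0+3$. It leaves those on
$H-a$ and on subsets of the other windows unchanged.

The direct sum of all $V^H$ and of $h$ copies of $V(\calH)$ is a model
with $A=W^{m+h}$. Conditions i) and ii) follow by adding dimensions, and
each copy of $V(\calH)$ contributes $d_0$ to the margin. \qed
\end{proof}

\subsection{Most Patterns are not Representable}

\begin{proposition}\label{p:count}
Let $m_0=|Q|^2$. Of the $2^{m_0}$ sets $\calH$ of squares, at most
$7m_0\binom{4m_0+4n}{4n}$ have $M(\calH)$ representable over some field.
\end{proposition}
The argument is that of \cite{RBG,Nelson}.
\begin{proof}
In a $4\times n$ matrix of indeterminates, let $g_\calH$ be the product
of the minors indexed by the squares outside $\calH$. At a representation
of $M(\calH')$, this integer polynomial is nonzero iff
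$\calH'\subseteq\calH$. Suppose $z$ patterns are representable. Their
polynomials satisfy no nontrivial linear relation with coefficients
$0,\pm1$: evaluate at a representation for a maximal pattern occurring in
it. So the $2^z$ subset sums are distinct. Each has degree at most $4m_0$
in $4n$ variables and coefficients of absolute value at most
$2^{m_0}24^{m_0}$. Hence
$z\leq\binom{4m_0+4n}{4n}\log_2(2\cdot48^{m_0}+1)$. \qed
\end{proof}

Sections~\ref{s:alphabet} to~\ref{s:main} are devoted to the proof of

\begin{theorem}\label{t:main}
If $\calH$ is loose, then $M(\calH)$ is $q$-entropic for every
sufficiently large integer $q$.
\end{theorem}

\section{Linear Algebra over an Alphabet of Arbitrary Size}\label{s:alphabet}

Fix a loose $\calH$ and put
\[ L=n+15+19m,\qquad C=3L+10,\qquad h=4m+(C+1)\cdot\#\{\text{windows}\}. \]
Let $d$ belong to this $h$ according to Definition~\ref{d:loose}.
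Condition iii) implies $d\geq h$.

\subsection{Labels can be Prescribed Independently}

\begin{lemma}\label{l:labels}
Let $V$ be a model of margin $h$ over $\IF_p$ with $p$ large. There exist
functionals $\alpha_{H,a}\in U_{H-a}$ for $a\in H\in\calH$, a tuple
$\beta_G$ of functionals in $U_G$ for each window $G$, and a subspace
$K\leq V$ as follows. The tuple $\beta_G$ has length $C+1$ for plain $G$
and length $C$ otherwise. Write $\alpha_H=(\alpha_{H,a})_{a\in H}$.
\begin{enumerate}
\item[a)] All these $h$ functionals, called \textsf{labels}, are linearly
independent.
\item[b)] For $\gamma\in\IF_p^H$, the set $\{y\in V|_H:\alpha_H(y)=\gamma\}$
projects bijectively onto the hyperplane
$\{z\in A^{H-a}:\alpha_{H,a}(z)=\gamma_a\}$. On any two positions it is
uniformly distributed.
\item[c)] For $v\in V$, the coset $v+K$ projects bijectively onto the set
of those $y\in V|_G$ which agree with $v$ in $\beta_G$ and, if $G=H+b$,
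also in $\alpha_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the labels one at a time. A label to be taken from $U_F$ is chosen
outside the span $O$ of its predecessors, and outside $U_G+O$ for each
window $G\not\supseteq F$. By iii), none of these spaces contains $U_F$.
In addition choose $\alpha_{H,a}$ outside $U_S$ for each pair
$S\subseteq H-a$. Finally, for each $a'\in H-a$, choose it outside the
span of $U_{H-a'}$ and the earlier entries of $\alpha_H$. That span has
dimension at most $3d+2$, and so does not contain $U_{H-a}$, because
$U_{H-a}+U_{H-a'}=U_H$.

This gives a). It also gives b), since the three labels $\alpha_{H,a'}$
with $a'\neq a$ form a basis of $U_H/U_{H-a}$.

Concerning c), let $O$ now be the span of all labels. By construction,
$O\cap U_G$ is spanned by the labels named in c). So the image of $U_G$
in $V^*/O$ has dimension $4d-1-C$ for \emph{every} window. These images
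have a common complement $O'/O$. Let $K$ be the annihilator of $O'$. Then
$O'+U_G=V^*$ yields injectivity, and $O'\cap U_G=O\cap U_G$ identifies
the image. \qed
\end{proof}

\subsection{Letters with a Missing Component}

Let $k$ be a large constant and let $q\to\infty$. Put
$\ell=q^{1/(kd+1)}$ and choose distinct primes
$\ell_1,\ldots,\ell_k\in[\ell,2\ell]$. For each $j\in[k]$ fix a model
$V_j\leq A_j^E$ over $\IF_{\ell_j}$, with labels and subspace $K_j$ from
Lemma~\ref{l:labels}. For $J\subseteq[k]$ abbreviate
\[ A_J=\prod_{j\in J}A_j,\qquad N_J=\prod_{j\notin J}|A_j|,\qquad
\Lambda_J=\prod_{j\notin J}\ell_j,\qquad N=N_\emptyset . \]
For $t\in[k]$ define $1\leq s_t\leq|A_t|$ by
$s_tN/|A_t|\equiv q\pmod{|A_t|}$. The Chinese Remainder Theorem gives
\[ q=s_0N+\sum\nolimits_{t=1}^k s_tN/|A_t| \]
for an integer $s_0$ with $2^{-kd}\ell-k\leq s_0\leq\ell$. Our alphabet of
size $q$ is the disjoint union
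\[ \Omega=\Omega_0\sqcup\Omega_1\sqcup\cdots\sqcup\Omega_k,\qquad
\Omega_t=[s_t]\times A_{[k]-t}. \]
A letter in $\Omega_t$ has \textsf{type} $t$, a \textsf{copy number} in
$[s_t]$, and a \textsf{component} in $A_j$ for each $j\neq t$. All but a
fraction $o(1)$ of the letters have type $0$. Each type has a share of at
least $\ipoly$.

Let $X_J=\bigsqcup_{t\in J+0}[s_t]\times A_{J-t}$. The letters with type
in $J+0$ form the set $X_J\times A_{[k]\setminus J}$. We call the first
coordinate the \textsf{$J$-part} of a letter, and likewise of a word.

\begin{definition}\label{d:words}
Let $x$ be a word over $\Omega$ or $X_J$, indexed by a subset of $E$.
\begin{enumerate}
\item[a)] Component $j$ is \textsf{irregular} in $x$ if no $v\in V_j$
agrees with all the $j$-th components present in $x$. The word is
\textsf{admissible} if at most $15$ components are irregular.
\item[b)] $\tp(x)$ is the set of nonzero types in $x$, and $D(x)$ is its
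union with the set of irregular components.
\item[c)] Let $|I|\leq19$, let $y\in X_I^H$ be admissible, and let
$\gamma_j\in\IF_{\ell_j}^H$ for $j\notin I$. The \textsf{box}
$(I,y,\gamma)$ consists of the words in $\Omega^H$ with $I$-part $y$
whose $j$-th component, for each $j\notin I$, lies in $V_j|_H$ and has
$\alpha_H=\gamma_j$. We call $I$ its \textsf{index} and $(I,y)$ its
\textsf{shape}.
\end{enumerate}
\end{definition}
By Lemma~\ref{l:labels}b), a box of index $I$ has $N_I^3/\Lambda_I$
elements. On any two positions, its components outside $I$ are uniformly
distributed.

\begin{convention}
Sets $I,J\subseteq[k]$ have at most $L$ elements. Exponents $O(1)$ depend
on neither $k$ nor $q$. A factor depending on $k$ but not on $q$ is
eventually smaller than $\ell$. Thus $|X_J|\leq\poly$ and
$\Lambda_J=\ell^{k\pm O(1)}$.

A quantity is \textsf{negligible} if its absolute value is at most
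$\ell^{-ck+O(1)}$ with $c>0$ independent of $k$. We write $x\approx y$ if
$x=(1+\varepsilon)y$ with $\varepsilon$ negligible. Only finitely many
such estimates occur, and $k$ is chosen so large that all negligible
quantities tend to $0$. Finally $\|\cdot\|$ is the maximum norm.
\end{convention}

\subsection{A Fractional Solution}

The following random experiment tells how often each kind of word should
be used.
\begin{enumerate}
\item[i)] Choose $\bR\subseteq[k]$ with $|\bR|\leq15$, with probability
proportional to $\ell^{-|\bR|}$.
\item[ii)] Independently for each $j$, choose a uniform element of
$A_j^E$ if $j\in\bR$, and of $V_j$ otherwise.
\item[iii)] Independently at each position, choose the type and copy
number of a uniform letter, and delete the component named by the type.
This yields an admissible word $\bx\in\Omega^E$.
\item[iv)] Independently for each $H$, choose $\bI_H\supseteq D(\bx_H)$
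with $|\bI_H|\leq19$. Then choose
$\bJ\supseteq D(\bx)\cup\bigcup_H\bI_H$ with $|\bJ|\leq L$. In both cases
the probability of a set of size $i$ is proportional to $\ell^{-i}$.
\end{enumerate}
For $y\in X_I^H$, $x\in X_J^E$, and $\bar I=(I_H)_{H\in\calH}$ put
\begin{align*}
\rho^H_I(y)&=(q/N_I)^3\Pr[\bI_H=I,\ \bx_H\text{ has $I$-part }y],\\
\rho_J(x,\bar I)&=(q/N_J)^4\Pr[\bJ=J,\ (\bI_H)_H=\bar I,\ \bx\text{ has $J$-part }x].
\end{align*}

\begin{lemma}\label{l:ideal}
\begin{enumerate}
\item[a)] The joint distribution is invariant under adding an element of
$\prod_jV_j$ to $\bx$, and under permuting the copy numbers of one type
at one position.
\item[b)] $\bx$ is uniform on each plain window and on each $H-a$. For
$b\notin H$, the letter $\bx_b$ is uniform and independent of
$(\bR,\bx_H,\bI_H)$.
\item[c)] $\rho_I^H(y)>0$ iff $y$ is admissible and $|I|\leq19$. Also,
$\rho_J(x,\bar I)>0$ iff $x$ is admissible, and
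$D(x_H)\subseteq I_H\subseteq J$ and $|I_H|\leq19$ for all $H$. All
positive values are $\ell^{\pm O(1)}$.
\item[d)] Each of the following has conditional probability $1-o(1)$,
whatever the value conditioned on: $\bI_H=\tp(\bx_{H-a})$, given
$\bx_{H-a}$; \ $\bJ=\tp(\bx_G)$, given $\bx_G$ with $G$ plain; \
$\bJ=\bI_H\cup\tp(\bx_b)$, given $(\bx_H,\bI_H,\bx_b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operations in a) preserve Steps i) to iii) and the sets $D(\cdot)$.
Claim~b) follows from Definition~\ref{d:loose} and holds for each value
of $\bR$.

In c) the conditions are clearly necessary. For the lower bound, consider
the event that $\bR$ is the set of irregular components of the given
word. It then remains to prescribe $O(1)$ further choices, each of
probability at least $\ipoly$. The upper bound follows from
$q/N_J\leq\poly$.

Concerning d), with probability $1-o(1)$ all unobserved positions have
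type $0$ and all unobserved sets in iv) are as small as allowed. In the
first two cases $\bR$ is independent of the observation, and is empty
with probability $1-o(1)$. In the third case consider $j\notin D(\bx_H)$.
Adding $j$ to $\bR$ divides the prior probability by $\ell$ and does not
increase the likelihood of $\bx_H$. Hence
$\bR\subseteq D(\bx_H)\subseteq\bI_H$ with conditional probability
$1-o(1)$. It remains to note that $D(\bx)\subseteq\bR\cup\tp(\bx)$. \qed
\end{proof}

\begin{digression}
The code will be a union of \emph{tiles}
$\{x\}\times\prod_{j\notin J}(v_j+K_j)$ with $x\in X_J^E$. By
Lemma~\ref{l:labels}, the projections of a tile to the various windows
can be steered independently. This reduces the construction to finding
the right \emph{numbers} of tiles. The difficulty is that tiles with
different $J$ have different sizes: rounding the fractional solution for
$J$ may use as denominators only the primes $\ell_j$ with $j\notin J$.
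\end{digression}

\section{Three Tools for Rounding}\label{s:tools}

A family $(f_G)$ of functions on words indexed by sets $G\subseteq E$ is
\textsf{consistent} if any $f_G,f_{G'}$ have the same marginal on
$G\cap G'$. Marginals are sums, not averages. We write $[u]$ for the
indicator function of $u$.

\subsection{Consistent Families have Signed Solutions}

\begin{lemma}\label{l:fill}
\begin{enumerate}
\item[a)] Let $f=(f_G)$ be a consistent family of integer functions on
the admissible words in $X_J^G$, where each $G$ is a subset of a window.
Then $f$ is the family of marginals of an integer function $\varphi$ on
the admissible words in $X_J^E$, with $\|\varphi\|\leq\poly\|f\|$.
\item[b)] Let $y\in X_J^H$ be admissible. Consider families
$g=(g_b)_{b\notin H}$ of integer functions on $X_J$ with equal sums.
There is an additive map $\Psi$ of norm $\poly$ sending each such $g$ to
an integer function on the admissible extensions of $y$ to $E$, with
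marginal $g_b$ at each $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call two letters of $X_J$ \emph{adjacent} if both agree with one vector
in $A_J$ on the components they have. Two letters of type $0$ differing
only in component $j$ have a common neighbour of type $j$. So the
adjacency graph is connected, of diameter $O(1)$.

b) Let $u,u'$ be adjacent and $b\notin H$. As
$V_j|_{H+b}=V_j|_H\times A_j$, some $v\in\prod_{j\in J}V_j$ agrees with
$u$ and $u'$ at $b$, and with $y$ in all components regular in $y$. Fill
the remaining positions with letters of type $0$ given by $v$. This
yields two admissible extensions of $y$ that differ only at $b$, where
they read $u$ and $u'$. Now fix an admissible extension $x^0$. Summing
such differences along a path gives a function $\psi_{b,u}$ with marginal
$[u]-[x^0_b]$ at $b$ and $0$ at all other positions. Put
$\Psi(g)=s[x^0]+\sum_{b,u}g_b(u)\psi_{b,u}$, where $s$ is the common sum.

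a) Call a function on $X_J^F$ \emph{pure} if its marginals on all proper
subsets of $F$ vanish. A \emph{cube} is a product
$\bigotimes_{a\in F}([u_a]-[u'_a])$. It is \emph{thin} if all its letters
agree with one $v\in\prod_{j\in J}V_j$, outside one set of at most $15$
components. Filling the other positions from $v$ turns a thin cube into a
function on admissible words in $X_J^E$. This function has the cube as
its marginal on $F$, and marginal $0$ on every set not containing $F$.

Go through the subsets $F$ of the sets $G$ by increasing size, and match
the marginal on each. When $F$ is reached, the discrepancy on $F$ is pure
and supported on admissible words. So it suffices to write every such
function $g$ as an integer combination of thin cubes, with the absolute
values of the coefficients summing to $\poly\|g\|$.

If $F$ contains no member of $\calH$, then $V_j|_F=A_j^F$ for all $j$. So
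cubes of adjacent pairs are thin, and they generate all pure functions
because the adjacency graph is connected. A pure function on $H+b$ is a
sum of products of a pure function on admissible words on $H$ with a
difference of adjacent letters at $b$. The product of a thin cube on $H$
with such a difference is thin. This leaves $F=H$, which takes two steps.

\emph{Step 1.} Suppose an admissible $y\in X_J^H$ has four distinct
irregular components $j_a$, $a\in H$. These are present at all four
positions, as any three values extend to an element of $V_j$. Obtain
$y_a'$ by changing component $j_a$ of $y_a$ so that it becomes regular.
The cube $\bigotimes_a([y_a]-[y'_a])$ is thin, and its other vertices
have fewer irregular components than $y$. After at most $12$ rounds of
subtracting such cubes, $g$ is supported on words with at most three
irregular components.

\emph{Step 2.} Associate with each letter a vector in $A_J$ by setting
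its missing component, if any, to $0$. Call $j$ \emph{bad} for a word on
$H$ if the $j$-th components of its vectors do not form an element of
$V_j|_H$. The words in the support of $g$ have at most $7$ bad
components. Order $H$. We prove the following for $i=4,3,\ldots,0$; the
case $i=0$ is our goal.
\begin{quote}
For $a\leq i$ let $u_a,u_a'$ be letters whose vectors differ in at most
one component. Let $g$ be a pure integer function of the last $4-i$
positions, such that $(u_1,\ldots,u_i,z)$ has at most $7+i$ bad
components whenever $g(z)\neq0$. Then
$\bigotimes_{a\leq i}([u_a]-[u_a'])\otimes g$ is an integer combination
of thin cubes, of total weight $O(\sum_z|g(z)|)$.
\end{quote}
For $i=4$ the cube itself is thin, as $11+4=15$. For $i<4$ choose letters
$z^0$ of type $0$ and copy number $1$ such that $(u_1,\ldots,u_i,z^0)$
has no bad component. Deform every $z$ into $z^0$ as follows. First
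replace, one position at a time, each letter by the letter of type $0$
and copy number $1$ with the same vector. Then, for each $j\in J$ in
turn, overwrite component $j$ by that of $z^0$, again one position at a
time. At most one additional component is bad at any moment.

Each of these $O(1)$ moves applies a map $\phi:X_J\to X_J$ at a single
position. Pushing $g$ forward along the moves keeps it pure and ends with
$0$. If $g'$ is the function before a move, then the move subtracts
$\sum_u([u]-[\phi u])\otimes g'(u,\cdot)$. Here each $g'(u,\cdot)$ is
pure. So the case $i+1$ applies to every summand, after reordering the
positions. \qed
\end{proof}

\subsection{Balancing the Denominators}

We need the next lemma in two settings. Each consists of some
\textsf{universes}, partitioned into \textsf{atoms}. Put
$Z=\lfloor\ell^{2k}\rfloor$.
\begin{enumerate}
\item[(I)] Fix $H$. The universes are the four sets $\Omega^{H-a}$, and
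the atoms are the products of three sets $\Omega_t$. Only $|J|\leq19$ is
considered, and $\Theta_J=\Lambda_J$.
\item[(II)] For each $H$ a Latin cube $\calL_H$ is given. It is a
disjoint union of boxes, with $\ell^{k\pm O(1)}$ boxes of every shape.
The universes are $\Omega^G$ for plain $G$ and $\calL_H\times\Omega$ for
$G=H+b$. The atoms are the products of four sets $\Omega_t$ and the sets
$c\times\Omega_t$ with $c$ a box of $\calL_H$, respectively. Here
$\Theta_J=\Lambda_J^C$. On the boxes of each shape we fix a probability
vector $\sigma$, with entries in $Z^{-1}\IZ$, that is $\approx$ uniform.
\end{enumerate}
The \textsf{level} of an atom consists of the nonzero types $t$ of its
factors $\Omega_t$, together with the index of its box if it has one. A
\textsf{$J$-family} consists of a real function on each universe, constant
on atoms and zero on the atoms whose level is not contained in $J$.

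\begin{lemma}\label{l:balance}
For each $J$ let $\tau_J$ and $w_J$ be consistent $J$-families. Suppose
that each $\tau_J$ is integral, that $\sum_J\tau_J=1$, and that
$\|\sum_Jw_J-1\|$ is negligible. In {\rm(I)} suppose that their norms are
at most $\poly$ and that each $w_J$ has a common denominator at most
$\ell^{k/2}$. In {\rm(II)} replace these bounds by $\ell^{2k}$ and
$\ell^{5k}$.

Then for $I\subsetneq J$ there are consistent $I$-families $Y_{I,J}$,
with values in $\Theta_J^{-1}\IZ$ and norm at most $\poly\|w_J-\tau_J\|$,
such that $\|\tau'_J-w_J\|$ is negligible for
\begin{equation}\label{e:balance}
\tau'_J=\tau_J+\sum_{I\subsetneq J}Y_{I,J}-\sum_{J'\supsetneq J}Y_{J,J'} .
\end{equation}
The $\tau'_J$ are consistent $J$-families with values in
$\Theta_J^{-1}\IZ$ and $\sum_J\tau'_J=1$.
\end{lemma}
\begin{proof}
Regard functions as measures. For $j\in[k]$ define a mass-preserving
linear operator $\Phi_j$ by its effect on the factors of an atom:
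\begin{itemize}
\item It moves the uniform measure on $\Omega_j$ to that on $\Omega_0$,
and fixes those on the other $\Omega_t$.
\item It fixes the uniform measure on a box whose index avoids $j$.
\item For a box of shape $(I,y)$ with $j\in I$, it drops component $j$
from $y$ and gives each letter of type $j$ the type $0$ and an
independent uniform copy number. The resulting $y'$ is admissible. The
mass is spread over the boxes of shape $(I-j,y')$ according to $\sigma$,
uniformly within each box.
\end{itemize}
This operator preserves consistency. Indeed, its effect on the marginal
on $H$ is the same for all windows $H+b$. Every other intersection of two
of the index sets has at most two elements in each member of $\calH$. On
such a marginal $\Phi_j$ acts letter by letter, in the same way for all
universes: it makes component $j$ uniform, and turns type $j$ into type
$0$ with a uniform copy number.

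Each product of sets $\Omega_t$, and the union of the boxes of each
shape, has density at least $\ipoly$. Hence $\Phi_j$ has norm at most
$\poly$. Its matrix with respect to the indicator functions of atoms has
a common denominator $\poly$ in (I) and $Z\poly$ in (II). It sends
$J$-families to $(J-j)$-families, and fixes them if $j\notin J$.

Let $\Pi_I$ be the product, over $j=1,\ldots,k$ in this order, of
$1-\Phi_j$ for $j\in I$ and $\Phi_j$ for $j\notin I$. It maps into the
$I$-families. On $J$-families it vanishes unless $I\subseteq J$, the
factors with $j\notin J$ then act trivially, and
$\sum_{I\subseteq J}\Pi_I$ is the identity. Since levels have at most
$20$ elements, it follows that $\|\Pi_I\|\leq\poly$.

First try $Y_{I,J}=\Pi_I(w_J-\tau_J)$. The right hand side of
(\ref{e:balance}) becomes
\[ w_J-\Pi_J\sum\nolimits_{J'}(w_{J'}-\tau_{J'})
   \;=\;w_J+\Pi_J\Big(1-\sum\nolimits_{J'}w_{J'}\Big), \]
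which differs negligibly from $w_J$. For fixed $J$ these $Y_{I,J}$ have a
common denominator $\Delta_J$. It is at most $\ell^{k/2+O(1)}$ in (I) and
at most $\ell^{(3L+5)k}$ in (II). Now multiply them by
$\lfloor\Theta_J/\Delta_J\rfloor\Delta_J/\Theta_J$. This puts their
values in $\Theta_J^{-1}\IZ$. It changes them by at most
$\ell^{-k/2+O(1)}$ in (I), and by at most $\ell^{(3L+7-C)k+O(1)}$ in
(II). Both amounts are negligible. The last assertion holds because
$\Theta_{J'}$ divides $\Theta_J$ for $J'\supseteq J$. \qed
\end{proof}

\subsection{Partitioning the Space of Labels}

\begin{lemma}\label{l:regions}
Fix $J_0$, and finite sets $F_j$ with $|F_j|\geq\ell$ for $j\notin J_0$.
For $J\supseteq J_0$ let $w_J\geq0$ be numbers with sum $1$ such that
$w_J\prod_{j\notin J}|F_j|$ is an integer and $w_J=o(1)$ for $J\neq J_0$.
\begin{enumerate}
\item[a)] There are sets $\calR_J\subseteq\prod_{j\notin J}F_j$ of
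density $w_J$ whose preimages partition $\prod_{j\notin J_0}F_j$.
\item[b)] Suppose $F_j=\IF_{\ell_j}$ and all nonzero $w_J$ are at least
$\ipoly$. Then one can have each nonempty $\calR_J$ distributed $\approx$
uniformly on every set of at most $L$ coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $[k]$ into $2L+1$ groups of nearly equal size. Assign distinct
residues $r_J$ modulo $2^k$ to the sets $J$. Choose maps
$\delta_j:F_j\to\IZ/2^k\IZ$ whose fibres differ in size by at most one.
For $J\neq J_0$, let $\mathcal S_J\subseteq\prod_{j\notin J}F_j$ be
defined by requiring that the $\delta_j$ sum to $r_J$ over each group
disjoint from $J$. Some group avoids any two given sets $J$ and $J'$, so
the preimages of the $\mathcal S_J$ are pairwise disjoint.

The nontrivial Fourier coefficients of the distribution of $\delta_j$ are
at most $2^k/\ell$ in absolute value. So each group sum is $\approx$
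uniform, even after $L$ coordinates have been fixed. Hence $\mathcal S_J$
has density bounded below in terms of $k$, and is $\approx$ uniform on
any $L$ coordinates. Take for $\calR_J$ a subset of $\mathcal S_J$ of the
required size, and for $\calR_{J_0}$ what remains. This proves a).

For b), choose these subsets uniformly at random. The relevant counts are
$\poly$ many hypergeometric variables, with means at least
$\ell^{k-O(1)}$. By Chebyshev's inequality each has relative error at
most $\ell^{-k/4}$, except with probability $\ell^{-k/2+O(1)}$. The
complement $\calR_{J_0}$, of density $1-o(1)$, inherits the property. \qed
\end{proof}

\section{Loose Families are Entropic over All Large Alphabets}\label{s:main}

\subsection{The Latin Cubes}

\begin{proposition}\label{p:latin}
For each $H\in\calH$ there is a Latin cube $\calL_H$, a disjoint union of
boxes, with the following properties.
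\begin{enumerate}
\item[a)] Fix a shape $(I,y)$, a set $J\supseteq I$, and values
$\gamma_j$ for $j\in J\setminus I$. The number of boxes of $\calL_H$ with
these data is $\approx\Lambda_I\,\rho^H_I(y)\,(\Lambda_J/\Lambda_I)^4$.
\item[b)] The indicator function of $\calL_H$ is a sum
$\sum_{|I|\leq19}\zeta_I$. Here $\zeta_I$ is an integer combination, with
coefficients at most $\ell^{k+O(1)}$ in absolute value, of boxes of
$\calL_H$ with index contained in $I$. On any two positions, $\zeta_I$
has the marginal $z\mapsto\#\{u\in\Omega:\tp(z,u)=I\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in setting (I). Let $\tau_I$ be the indicator function of the
atoms of level exactly $I$. Round $\rho_I^H$ down to multiples of
$1/\lfloor\ell^{k/2}\rfloor$. For $z\in\Omega^{H-a}$ with
$\tp(z)\subseteq I$, let $w_I(z)$ be the sum of the rounded values over
all $y$ extending the $I$-part of $z$. Being a family of marginals, $w_I$
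is consistent. Rounding preserves the symmetries in
Lemma~\ref{l:ideal}a), and these are transitive on each atom. So $w_I$ is
an $I$-family, and
\[ w_I(z)\approx\Pr[\bI_H=I\mid\bx_{H-a}=z]. \]
Lemma~\ref{l:balance} now yields families $\tau'_I$ and $Y_{I,J}$.

Regard $\Lambda_I\tau'_I$ as a consistent integer family on the sets
$X_I^{H-a}$. It differs from the marginals of
$\lfloor\Lambda_I\rho^H_I\rfloor$ by a negligible multiple of
$\Lambda_I$. Correct this difference by Lemma~\ref{l:fill}a). In view of
Lemma~\ref{l:ideal}c), we obtain \emph{positive} integers
$\mu_I(y)\approx\Lambda_I\rho_I^H(y)$, for admissible $y\in X_I^H$, whose
marginals are exactly $\Lambda_I\tau'_I$. Take $\mu_I(y)$ copies of each
shape $(I,y)$.

It remains to give them labels. Fix $a\in H$ and an atom of
$\Omega^{H-a}$, of level $J_0$. Each of its elements has a label
$\alpha_{H,a}$ in every component $j\notin J_0$. By
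Lemma~\ref{l:ideal}c+d), Lemma~\ref{l:regions}b) applies to the values of
the $\tau_I'$ on this atom and gives sets $\calR_I$. For each $I$-part
$z$ of an element of the atom, exactly $|\calR_I|$ of our copies have
index $I$ and restrict to $z$. Match them to $\calR_I$ by a uniformly
random bijection. Doing this independently for all $a$, $I$, and $z$
turns each copy into a box.

The label vector of an element of $\Omega^{H-a}$ lies over exactly one
$\calR_I$. Together with the $I$-part of the element, it singles out one
box. By Lemma~\ref{l:labels}b), this box covers the element exactly once,
and no other box covers it. So the boxes are disjoint and their union is
a Latin cube.

a) Impose the prescribed labels for the four elements $a$ one after
another. Each time, the number of remaining copies is hypergeometric. Its
mean is $\approx\Lambda_J/\Lambda_I$ times the previous number, by
Lemma~\ref{l:regions}b). All means are at least $\ell^{k-O(1)}$ and there
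are only $\poly$ counts. Chebyshev's inequality thus shows that a) holds
with probability $1-o(1)$.

b) Let $\chi_I$ be the indicator function of the union of the boxes of
index $I$. It has the same marginals on pairs as $\tau'_I$. Next,
$\Lambda_IY_{I,J}$ is integral, so Lemma~\ref{l:fill}a) writes it as the
marginals of an integer combination of admissible $y\in X_I^H$. Replace
each $y$ by one box of $\calL_H$ of shape $(I,y)$. The resulting function
$\upsilon_{I,J}$ has the same marginals on pairs as $Y_{I,J}$. Put
\[ \zeta_I=\chi_I-\sum_{I'\subsetneq I}\upsilon_{I',I}
   +\sum_{J\supsetneq I}\upsilon_{I,J}. \]
Then $\sum_I\zeta_I=\sum_I\chi_I$. By (\ref{e:balance}), $\zeta_I$ has
the same marginals on pairs as $\tau_I$. \qed
\end{proof}

\subsection{The Code}

\begin{proof}[of Theorem~\ref{t:main}]
We work in setting (II), with the cubes from Proposition~\ref{p:latin}.

\medskip\noindent\emph{Step 1: Integral families.}
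On plain windows, let $\tau_J$ be the indicator function of the atoms of
level $J$. On $H+b$, let it be the sum of
$\zeta_I\otimes\mathbf 1_{\Omega_t}$ over all $I$ and $t$ with
$(I\cup\{t\})\setminus\{0\}=J$. These are integral $J$-families with sum
$1$ and norm at most $\ell^{2k}$.

They are consistent. Their marginal on $H$ does not depend on $b$. Any
other intersection of two windows lies, within each of them, in a triple
not contained in a member of $\calH$. By Proposition~\ref{p:latin}b), the
marginal on such a triple is always
$z\mapsto\#\{u\in\Omega:\tp(z,u)=J\}$.

\medskip\noindent\emph{Step 2: Fractional families.}
Let $\tilde\rho_J$ be $\rho_J$ rounded down to multiples of $1/Z$. For
$z\in\Omega^G$ with $G$ plain and $\tp(z)\subseteq J$, let $w_J(z)$ be
the sum of all $\tilde\rho_J(x,\bar I)$ for which $x_G$ is the $J$-part
of $z$.

On $H+b$, let $\pi_J(I,y,t)$ be $N_J^4$ times the sum of all
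$\tilde\rho_J(x,\bar I)$ for which $I_H=I$, the word $x_H$ has $I$-part
$y$, and $x_b$ has type $t$. For a box $c$ of shape $(I,y)$, give $w_J$
on $c\times\Omega_t$ the value
\begin{equation}\label{e:w}
\frac{\sigma(c)\,\pi_J(I,y,t)}{|c|\,|\Omega_t|}
\;\approx\;\frac{\pi_J(I,y,t)}{N_I^3\,\rho^H_I(y)\,|\Omega_t|}.
\end{equation}
The estimate is Proposition~\ref{p:latin}a) with $J=I$.

By Lemma~\ref{l:ideal}a), $w_J$ is a $J$-family. It is consistent. Indeed,
its marginal on $H$ does not depend on $b$. On a triple as in Step~1, its
marginal is that of $N_J^4\tilde\rho_J$ with the components outside $J$
made uniform. For $H+b$ this uses Lemma~\ref{l:ideal}a) again: given
$(I,y,t)$, the letter at $b$ and the components outside $I$ at two
positions of $H$ are jointly uniform, just as in $c\times\Omega_t$. The
family $w_J$ has norm at most $\poly$ and a common denominator
$Z^2\poly\leq\ell^{5k}$.

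By Lemma~\ref{l:ideal}b), the value of $w_J$ is $\approx$ the conditional
probability of $\bJ=J$. The condition is $\bx_G=z$ for a plain window,
and the event described by $(I,y,t)$ for $H+b$. So $\sum_Jw_J\approx1$,
and Lemma~\ref{l:balance} yields families $\tau'_J$. On an atom of level
$J_0$ their values lie in $\Lambda_J^{-C}\IZ$ and sum to $1$. By
Lemma~\ref{l:ideal}c+d), they satisfy $\tau_J'\approx w_J>0$ for
$J\supseteq J_0$, and are $o(1)$ for $J\neq J_0$.

\medskip\noindent\emph{Step 3: The number of tiles.}
Fix $J$. Say that a box \emph{fits} $y\in X_J^H$ if its index is
contained in $J$ and $y$ is the $J$-part of one of its elements. Put
\begin{align*}
f_G(z)&=\Lambda_J^{C+1}\tau'_J(z)&&\text{for plain $G$ and }z\in X_J^G,\\
f_{c,b}(u)&=\Lambda_J^C\,\tau'_J(c\times\Omega_t)&&\text{for a box $c$ of $\calL_H$, $b\notin H$, and $u\in X_J$ of type }t,\\
f_{H+b}(y,u)&=\sum\nolimits_{c\text{ fits }y}f_{c,b}(u),
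\end{align*}
where $\tau'_J$ is evaluated on the window concerned. These are integers.
The family $f=(f_G)$ is the push-forward of $\tau'_J$ to $J$-parts,
divided by $N_J^4/\Lambda_J^{C+1}$. It is therefore consistent, and it is
supported on admissible words. Consistency of $\tau'_J$ on $H$ also shows
that $\sum_uf_{c,b}(u)$ does not depend on $b$.

Let $y\in X_J^H$ be admissible. Boxes of index $I$ fit $y$ precisely when
$D(y)\subseteq I\subseteq J$ and $|I|\leq19$. By
Proposition~\ref{p:latin}a) their number is
$\nu(I,y)\approx\Lambda_I\rho_I^H(y')(\Lambda_J/\Lambda_I)^4$, where $y'$
is the $I$-part of $y$. Let $\rho_J(y,I,u)$ be the sum of the
$\rho_J(x,\bar I)$ with $x_H=y$, $I_H=I$, and $x_b=u$. By
Lemma~\ref{l:ideal}a), it depends only on $I$, $y'$, $b$, and the type
$t$ of $u$. Given these, there are
$(N_I/N_J)^3(\Lambda_I/\Lambda_J)^3$ choices for $y$ and $|\Omega_t|/N_J$
choices for $u$. Hence
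\[ \rho_J(y,I,u)\approx\frac{\pi_J(I,y',t)\,(\Lambda_J/\Lambda_I)^3}{N_I^3\,|\Omega_t|}. \]
Comparing with (\ref{e:w}), each box $c$ of index $I$ that fits $y$ has
\begin{equation}\label{e:f}
f_{c,b}(u)\approx\Lambda_J^{C+1}\rho_J(y,I,u)/\nu(I,y).
\end{equation}
So on every window, $f$ is $\approx$ the marginal of
$\Lambda_J^{C+1}\sum_{\bar I}\rho_J(\cdot,\bar I)$. Round the latter
function down, and correct it by Lemma~\ref{l:fill}a). We obtain positive
integers
\[ \mu_J(x)\approx\Lambda_J^{C+1}\sum\nolimits_{\bar I}\rho_J(x,\bar I),
\qquad x\in X_J^E\text{ admissible}, \]
with marginals exactly $f$. Take $\mu_J(x)$ copies of $x$.

\medskip\noindent\emph{Step 4: Attaching boxes.}
Fix $J$, $H$, and an admissible $y\in X_J^H$. For each admissible
extension $x$ of $y$, split $\mu_J(x)$ into integers $\mu_c(x)$, one for
each box $c$ that fits $y$, such that
\[ \mu_c(x)\approx\Lambda_J^{C+1}\sum\nolimits_{\bar I:I_H=I}\rho_J(x,\bar I)\big/\nu(I,y)
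\qquad\text{for $c$ of index }I. \]
This is possible because the right hand sides sum to $\approx\mu_J(x)$
and are all of size $\Lambda_J^C\ell^{\pm O(1)}$.

Let $g_{c,b}$ be $f_{c,b}$ minus the marginal of $\mu_c$ at $b$. For
fixed $c$ these functions have equal sums. By (\ref{e:f}) they are
negligible multiples of $\Lambda_J^C$. Moreover $\sum_cg_{c,b}=0$, since
$\mu_J$ has marginal $f_{H+b}$. With $\Psi$ from Lemma~\ref{l:fill}b),
the functions $\mu_c+\Psi(g_c)$ are hence positive and have marginals
$f_{c,b}$. They still sum to $\mu_J$, as $\Psi$ is additive. Attach the
box $c$ to that many copies of $x$.

After doing so for all $H$ and $y$, every copy of a word $x$ carries, for
each $H$, one box of $\calL_H$ that fits $x_H$.

\medskip\noindent\emph{Step 5: The remaining labels.}
Consider an atom of level $J_0$ in the universe of a window $G$. Each of
its elements has a label $\beta_G$ in every component $j\notin J_0$.
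Apply Lemma~\ref{l:regions}a) to the values of the $\tau'_J$ on this
atom, with $F_j=\IF_{\ell_j}^{C+1}$ for plain $G$ and
$F_j=\IF_{\ell_j}^C$ otherwise.

Let $z$ be the $J$-part of an element of the atom. Consider the copies of
words $x\in X_J^E$ with $x_G=z$; if the atom is $c\times\Omega_t$, keep
only those which carry $c$. By Steps 3 and 4 there are exactly
$|\calR_J|$ of them. Match them bijectively to $\calR_J$.

Every copy of a word $x\in X_J^E$ now has, for each $j\notin J$,
prescribed values of all labels. Those of the $\alpha_H$ come from its
boxes, and those of the $\beta_G$ from the matchings. By
Lemma~\ref{l:labels}a), some $v_j\in V_j$ attains them. Replace the copy
by the tile
\[ \{x\}\times\prod\nolimits_{j\notin J}(v_j+K_j)\;\subseteq\;\Omega^E . \]
By Lemma~\ref{l:labels}c), the tile projects injectively to each window
$G$. Its image consists of those elements of the relevant atom which have
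$J$-part $x_G$ and the prescribed labels $\beta_G$.

Conversely, take any element of an atom. Its label vector lies over
exactly one $\calR_J$. This vector and the $J$-part of the element then
single out exactly one tile. So the tiles together project bijectively
onto every universe, and Observation~\ref{o:code} applies. \qed
\end{proof}

\section{Consequences, and Towards Small Alphabets}

\begin{corollary}\label{c:main}
\begin{enumerate}
\item[a)] There are a matroid $M$ of rank four and an integer $q_0$ such
that $M$ is $q$-entropic for every $q\geq q_0$, in particular for every
prime $q\geq q_0$, but is representable over no field.
\item[b)] For infinitely many $n$, there are $2^{\Omega(n^{6/5})}$ such
matroids on $n$ elements.
\item[c)] Some access structure has an ideal perfect secret sharing
scheme with $q$ secrets for every $q\geq q_0$. Over no field does it have
a linear scheme whose secret and shares are single field elements.
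\end{enumerate}
\end{corollary}
\begin{proof}
Let $B$ be the incidence graph of the projective plane over $\IF_r$. Then
$n=4(r+1)(r^2+r+1)^2$ and $m_0=(r+1)n/4$. By Proposition~\ref{p:loose}
and Theorem~\ref{t:main}, all $2^{m_0}$ matroids $M(\calH)$ are
$q$-entropic for all large $q$.

a) For $r=127$ there are $2^{32n}$ of them. By
Proposition~\ref{p:count}, at most $224n(33\mathrm e)^{4n}<2^{27n}$ are
representable.

b) For $r\to\infty$ we have $m_0=\Theta(n^{6/5})$, whereas the bound in
Proposition~\ref{p:count} is $2^{O(n\log n)}$.

c) The matroid $M$ from a) has rank four, no coloop, and no circuit with
fewer than four elements. So it is connected. Fix an element $a$, and
call a subset of $E-a$ authorized if it spans $a$. A uniformly random
codeword is an ideal scheme for this structure, with the letter at $a$ as
the secret. A linear scheme as in the claim would give a representable
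matroid with the same circuits through $a$ as $M$. That matroid is
connected too. By Lehman's theorem, a connected matroid is determined by
the circuits through any one element \cite[\S4.3]{Oxley}. So $M$ would be
representable. \qed
\end{proof}

The example in a) has more than $10^{11}$ elements, and the proof gives a
far larger $q_0$. This leaves a wide gap above the positive results for
$q\leq6$.

\begin{question}
What is the least prime $p$ for which some $p$-entropic matroid is not
representable over $\IF_p$? Is there a matroid of rank three,
representable over no field, that is $q$-entropic for all large $q$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AS} E.~Abbe, S.~Spirkl: Entropic matroids and their
representation. \emph{Entropy} 21 (2019); arXiv:1909.12175.
\bibitem{BBFM} A.~Beimel, A.~Ben-Efraim, O.~Farr\`as, A.~Moya: work of
2026 on ideal secret sharing over domains of sizes four and six, quoted
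after \cite{KK5}.
\bibitem{BBPT} A.~Beimel, A.~Ben-Efraim, C.~Padr\'o, I.~Tyomkin:
Multi-linear secret-sharing schemes. \emph{Proc.\ TCC 2014}, 394--418.
\bibitem{BC} A.~Beimel, B.~Chor: Universally ideal secret-sharing
schemes. \emph{IEEE Trans.\ Inform.\ Theory} 40 (1994), 786--794.
\bibitem{Blanchard} J.\,L.~Blanchard: A construction for orthogonal
arrays with strength $t\geq3$. \emph{Discrete Math.} 137 (1995), 35--44.
\bibitem{BD} E.\,F.~Brickell, D.\,M.~Davenport: On the classification of
ideal secret sharing schemes. \emph{J.~Cryptology} 4 (1991), 123--134.
\bibitem{CES} S.~Chowla, P.~Erd\H{o}s, E.\,G.~Straus: On the maximal
number of pairwise orthogonal Latin squares of a given order.
\emph{Canad.\ J.~Math.} 12 (1960), 204--208.
\bibitem{Dowling} T.\,A.~Dowling: A class of geometric lattices based on
finite groups. \emph{J.~Combin.\ Theory B} 14 (1973), 61--86.
\bibitem{GJ} J.\,E.~Graver, W.\,B.~Jurkat: The module structure of
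integral designs. \emph{J.~Combin.\ Theory A} 15 (1973), 75--90.
\bibitem{KK4} M.\,H.~Kalantari, S.~Khazaei: Four-entropic matroids are
quaternary. arXiv:2608.20553 (2026).
\bibitem{KK5} M.\,H.~Kalantari, S.~Khazaei: Five-entropic matroids are
quinary. arXiv:2611.11970 (2026).
\bibitem{Keevash} P.~Keevash: The existence of designs II.
arXiv:1802.05900 (2018).
\bibitem{Matus} F.~Mat\'u\v{s}: Matroid representations by partitions.
\emph{Discrete Math.} 203 (1999), 169--194.
\bibitem{Nelson} P.~Nelson: Almost all matroids are nonrepresentable.
\emph{Bull.\ London Math.\ Soc.} 50 (2018), 245--248.
\bibitem{Oxley} J.~Oxley: \emph{Matroid Theory}, 2nd edition. Oxford
University Press (2011).
\bibitem{PvZ} R.\,A.~Pendavingh, S.\,H.\,M.~van Zwam: Skew partial
fields, multilinear representations of matroids, and a matrix tree
theorem. \emph{Adv.\ Appl.\ Math.} 50 (2013), 201--227.
\bibitem{RBG} L.~R\'onyai, L.~Babai, M.\,K.~Ganapathy: On the number of
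zero-patterns of a sequence of polynomials. \emph{J.~Amer.\ Math.\ Soc.}
14 (2001), 717--735.
\bibitem{SA} J.~Simonis, A.~Ashikhmin: Almost affine codes.
\emph{Des.\ Codes Cryptogr.} 14 (1998), 179--197.
\bibitem{Wilson73} R.\,M.~Wilson: The necessary conditions for
$t$-designs are sufficient for something. \emph{Utilitas Math.} 4 (1973),
207--215.
\bibitem{Wilson74} R.\,M.~Wilson: Constructions and uses of pairwise
balanced designs. \emph{Math.\ Centre Tracts} 55 (1974), 18--41.
\end{thebibliography}
\end{document}
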